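\documentclass[pra,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Screened collisions and the damping of collective modes in two-dimensional SU($N$) Fermi gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the damping of the density modes of a harmonically trapped two-dimensional SU($N$) Fermi gas, to leading order in $1/N$ and to all orders in the repulsive mean-field coupling $F$. At this order the medium screens every collision, an effect left out of earlier calculations for these gases. For a degenerate gas near the collisionless limit, we solve the screened kinetic equation without a scaling ansatz or a relaxation time approximation. The modes are eigenvectors of finite tridiagonal matrices, and their damping rates are finite sums. At fixed two-body coupling and atom number per spin state, the quadrupole damping rate is proportional to $T^2F/[(1+F)^{3/2}(2+F)]$. Instead of growing as $N-1$, it peaks at $F=(\sqrt{13}-1)/3$ and then decreases. We also find the leading correction to the relaxation time at high temperature. For the coupling of the $^{173}$Yb experiment, the low-temperature formula gives a ratio of $1.5$ between the rates at $N=6$ and $N=2$, where the earlier theory gives $5$. This points to screening as the origin of a reported factor of four discrepancy, although the experiment is too warm for a quantitative test.
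\end{abstract}

\maketitle

\section{Introduction}

Fermionic isotopes of Yb and Sr form quantum gases in which up to ten nuclear spin states interact with SU($N$) symmetry~\cite{gorshkov,cazalilla}. Because each atom interacts with $N-1$ other components, such a gas has two distinct couplings. One, $\lambda$, measures the strength of a single collision. The other, $F=(N-1)\lambda$, measures the mean field. A gas with small $\lambda$ can therefore have $F$ of order one.

Collective modes are sensitive to both couplings, especially in two dimensions (2D). Scale invariance fixes the breathing mode at twice the trap frequency~\cite{pitaevskii}, while the quadrupole mode is shifted by the mean field~\cite{ghosh} and damped by collisions~\cite{vogt}. For two components, the damping has been calculated from the Boltzmann equation by the method of moments~\cite{baur}, including fourth-order moments and in-medium cross sections~\cite{chiacchiera}. He \textit{et al.} measured both modes in $^{173}$Yb for $N\le6$~\cite{he}.

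Choudhury \textit{et al.}~\cite{choudhury} gave a theory of the SU($N$) gas across the collisionless to hydrodynamic crossover. They combined a scaling ansatz~\cite{pedri} with a relaxation time proportional to $1/(N-1)$, computed from the vacuum scattering amplitude. This accounts for the measured frequencies. The damping is roughly right for $N=2$ but about four times too large for $N=6$, and they left the reason open.

In this paper, we calculate the damping in a controlled limit: large $N$ at fixed $F$, low temperature, and infrequent collisions. The density response that shifts the mode also screens the collisions, and both effects are governed by $F$. For the amplitude damping rate of the quadrupole mode we find
\begin{equation}
\Gamma_Q=\frac{2\pi\,(N-1)\lambda^2}{(1+F)^{3/2}\,(2+F)}\,\frac{(k_BT)^2}{\hbar E_F},
\label{main}
\end{equation}
where $E_F$ is the Fermi energy of the ideal trapped gas. Equation~\eqref{main} is one case of a formula, Eq.~\eqref{general}, that covers modes of any multipolarity and radial order. It includes Pauli blocking, the swelling of the cloud, and the variation of the collision rate with position and with angular harmonic.

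Several ingredients are known. The screened collision integral comes from plasma physics~\cite{wyld,kadanoff}, and its role in large-$N$ kinetic theory is established~\cite{aarts,walz}. The dependence of induced interactions on the number of components is familiar from pairing~\cite{heiselberg}. The relaxation of angular harmonics in a uniform 2D Fermi liquid is treated in Refs.~\cite{novikov,ledwith,boeve}. The closest work on trapped gases is that of Maki, Gran, and Hofmann~\cite{maki}. They used a screened amplitude for two components, and estimated the quadrupole damping from the viscosity of a uniform gas at one representative wavenumber. Our polynomial solutions have analogs in self-gravitating disks~\cite{kalnajs} and charged beams~\cite{gluckstern}, and are related to the boundary waves of phase-space droplets~\cite{polychronakos}. To our knowledge, the damping rates of the trapped modes, their nonmonotonic dependence on $N$, and the high-temperature result, Eq.~\eqref{highT}, are new.

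Section~\ref{sec:methods} sets up the kinetic equation and its range of validity. Section~\ref{sec:results} derives the frequencies (Sec.~\ref{sec:freq}), the damping rates (Sec.~\ref{sec:damp}), and the high-temperature relaxation time (Sec.~\ref{sec:hot}), and then turns to experiment (Sec.~\ref{sec:exp}). Section~\ref{sec:concl} concludes. The appendices contain the collision integrals and the required properties of the modes.

\section{Collective modes and theoretical methods}
\label{sec:methods}

We consider $N_p$ atoms of mass $m$, shared equally among $N$ spin states, in the potential $V=m\omega_{\rm tr}^2r^2/2$. With $\hbar=k_B=1$, the Hamiltonian is
\begin{align}
H={}&\sum_\alpha\int d^2r\,\psi_\alpha^\dagger\Big(-\frac{\nabla^2}{2m}+V\Big)\psi_\alpha\nonumber\\
&+\frac g2\sum_{\alpha\ne\beta}\int d^2r\,\psi_\alpha^\dagger\psi_\beta^\dagger\psi_\beta\psi_\alpha ,
\end{align}
with $g>0$. We define
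\begin{equation}
\lambda=\frac{mg}{2\pi}=\frac{1}{\ln(1/k_Fa_{\rm 2D})},\qquad F=(N-1)\lambda ,
\end{equation}
and $E_F=T_F=\omega_{\rm tr}\sqrt{2N_p/N}$.

At fixed $F$, each interaction vertex is of order $1/N$ and each closed fermion loop is of order $N$. The leading self-energy is the Hartree term. Collisions enter at order $1/N$, and inserting a particle-hole bubble in the interaction line does not change that order. The whole chain of bubbles must therefore be summed~\cite{aarts,walz}. The distribution function $f(\mathbf r,\mathbf p,t)$ of each component then obeys the quantum Lenard-Balescu equation~\cite{wyld,kadanoff},
\begin{equation}
\partial_tf+\frac{\mathbf p}{m}\cdot\partial_{\mathbf r}f-\partial_{\mathbf r}(V+U)\cdot\partial_{\mathbf p}f=-I[f].
\label{kinetic}
\end{equation}
Here $U=(N-1)gn_0$, the density per component is $n_0=\int_{\mathbf p}f$, and $\int_{\mathbf p}=\int d^2p/(2\pi)^2$. The collision integral is
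\begin{align}
I[f_1]={}&2\pi(N-1)\int_{\mathbf p_2}\int_{\mathbf q}|A(q,\nu)|^2\,
\delta(\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4)\nonumber\\
&\times\big[f_1f_2\bar f_3\bar f_4-f_3f_4\bar f_1\bar f_2\big],
\label{coll}
\end{align}
where $\bar f=1-f$, $\epsilon_i=p_i^2/2m$, $\mathbf p_3=\mathbf p_1+\mathbf q$, $\mathbf p_4=\mathbf p_2-\mathbf q$, and $\nu=\epsilon_3-\epsilon_1$. The screened amplitude is
\begin{align}
A(q,\nu)&=\frac{g}{1+(N-1)g\chi(q,\nu)},\label{amp}\\
\chi(q,\nu)&=\int_{\mathbf p}\frac{f_{\mathbf p}-f_{\mathbf p+\mathbf q}}{\epsilon_{\mathbf p+\mathbf q}-\epsilon_{\mathbf p}-\nu-i0}.
\end{align}
Setting $A=g$ gives the collision integral of Ref.~\cite{choudhury} at weak coupling. We write $N-1$ in place of $N$ so that Eq.~\eqref{coll} is also correct at order $g^2$ for every $N$.

Scattering between identical spins, vertex corrections, particle-particle ladders, and the density dependence of $g$ are all of relative order $1/N$. The ladders carry a factor $\ln(T_F/T)$~\cite{novikov}, so we require $\ln(T_F/T)\ll N$. The real part of the $1/N$ self-energy shifts frequencies but does not dissipate.

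As in Refs.~\cite{baur,chiacchiera,choudhury}, we assume that $T\gg\omega_{\rm tr}$ and that successive collisions are local and uncorrelated. Orbits in a harmonic potential recur, so this presumes a cloud large enough for residual anharmonicity to dephase repeated encounters. All results below are derived from Eqs.~\eqref{kinetic}--\eqref{amp}.

We linearize by writing $f=f^0+(-\partial_\varepsilon f^0)\Phi$, where $f^0$ is the Fermi function of $\varepsilon=p^2/2m+V+U^0$. This gives
\begin{equation}
(-\partial_\varepsilon f^0)\big[\partial_t\Phi+\{\Phi+\delta U,\varepsilon\}\big]=-I_{\rm lin}[\Phi],
\label{lin}
\end{equation}
with $\{\,,\}$ the Poisson bracket. The bracket in Eq.~\eqref{coll} vanishes in equilibrium, so $A$ is evaluated with $f^0$.

Multiply Eq.~\eqref{lin} by $(\Phi+\delta U)^*$, integrate over phase space, and take the real part. The streaming term drops out, and so does $\delta U$ on the right, because collisions conserve particle number. The result is $d\mathcal E/dt=-2\mathcal Q$, where
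\begin{equation}
\mathcal E=\int d^2r\Big[\int_{\mathbf p}(-\partial_\varepsilon f^0)|\Phi|^2+(N-1)g|\delta n_0|^2\Big]
\end{equation}
and $\mathcal Q=\int d^2r\,\mathcal Q_r$, with
\begin{align}
\mathcal Q_r={}&\frac{\pi(N-1)}{2T}\int_{\mathbf q}\int d\nu\,|A|^2\int_{\mathbf p_1}\int_{\mathbf p_2}
f^0_1f^0_2\bar f^0_3\bar f^0_4\,|\Delta\Phi|^2\nonumber\\
&\times\delta(\epsilon_3-\epsilon_1-\nu)\,\delta(\epsilon_4-\epsilon_2+\nu)
\label{Q}
\end{align}
and $\Delta\Phi=\Phi_1+\Phi_2-\Phi_3-\Phi_4$. Any normal mode $\Phi\propto e^{-i\omega t-\Gamma t}$ therefore satisfies
\begin{equation}
\Gamma=\mathcal Q[\Phi]/\mathcal E[\Phi].
\label{ratio}
\end{equation}
The collisionless evolution conserves the positive form $\mathcal E$, so its generator is anti-Hermitian in that inner product. For a simple, isolated eigenfrequency, first-order perturbation theory in the collisions then amounts to evaluating Eq.~\eqref{ratio} on the collisionless eigenfunction. This requires collision rates that are small compared with the distance to the neighboring eigenfrequencies.

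\section{Results}
\label{sec:results}

We first find the collisionless eigenfunctions for $T\ll T_F$, and then use them in Eq.~\eqref{ratio}. Neither step expands in $F$.

\subsection{Collective mode frequencies}
\label{sec:freq}

At low temperature $n_0=m\epsilon_F(r)/2\pi$, so $U^0=F\epsilon_F(r)$. The condition $\epsilon_F+V+U^0=\mu$ and the atom number give $\epsilon_F(r)=\epsilon_0-m\Omega^2r^2/2$, with
\begin{equation}
\Omega=\frac{\omega_{\rm tr}}{\sqrt{1+F}},\qquad \epsilon_0=\frac{E_F}{\sqrt{1+F}} .
\label{eq}
\end{equation}
Inside the cloud, the atoms move in a harmonic potential of frequency $\Omega$. We introduce
\begin{equation}
z=\sqrt{\frac{m\Omega^2}{2\epsilon_0}}\,(x+iy),\qquad w=\frac{p_x+ip_y}{\sqrt{2m\epsilon_0}} .
\end{equation}
The Fermi surface in phase space is the three-sphere $|z|^2+|w|^2=1$. On it we write $z=\sqrt{1-\rho}\,e^{i\varphi}$ and $w=\sqrt\rho\,e^{i\theta}$, where $\rho=\epsilon_F(r)/\epsilon_0$. The weight $-\partial_\varepsilon f^0$ becomes the uniform measure $d\rho\,d\varphi\,d\theta$.

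The density of states is constant in 2D, so $\delta U=FP\Phi$ throughout the cloud, where $P$ averages over $\theta$. Since $\dot z=\Omega w$ and $\dot w=-\Omega z$, Eq.~\eqref{lin} without collisions is
\begin{equation}
\partial_t\Phi+\Omega(K_+-K_-)(1+FP)\Phi=0,
\label{vlasov}
\end{equation}
where
\begin{equation}
K_+=w\partial_z-\bar z\partial_{\bar w},\qquad K_-=z\partial_w-\bar w\partial_{\bar z}.
\end{equation}
These operators are tangent to the sphere and adjoint to each other. Together with $K_0=-i(\partial_\theta-\partial_\varphi)/2$ they satisfy $[K_+,K_-]=2K_0$ and $[K_0,K_\pm]=\pm K_\pm$. They commute with the angular momentum $M=-i(\partial_\theta+\partial_\varphi)$, and $K_\pm$ changes the momentum-space harmonic $l=-i\partial_\theta$ by $\pm1$.

For integers $a,b\ge0$, the harmonic polynomial $z^a\bar w^b$ is annihilated by $K_-$. It has degree $n=a+b$, angular momentum $M=a-b$, and $K_0=-n/2$. It thus generates a multiplet of spin $n/2$, with orthonormal members $Y_l\propto e^{il\theta}$ for $-b\le l\le a$, and
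\begin{equation}
K_+Y_l=\sqrt{(a-l)(b+l+1)}\;Y_{l+1}.
\end{equation}
The multiplets of degree $n$ contain $(n+1)^2$ functions, which is the number of spherical harmonics of that degree on the three-sphere. They therefore form a complete set. Moreover $PY_l=\delta_{l0}Y_l$, so the interaction acts within each multiplet.

Inserting
\begin{equation}
\Phi=e^{-is\Omega t}\sum_l\frac{(-i)^l\,u_l}{\sqrt{1+F\delta_{l0}}}\,Y_l
\label{mode}
\end{equation}
in Eq.~\eqref{vlasov} gives
\begin{align}
s\,u_l&=J_{l-1}u_{l-1}+J_lu_{l+1},\label{jacobi}\\
J_l^2&=(a-l)(b+l+1)\big[1+F(\delta_{l,0}+\delta_{l,-1})\big].\nonumber
\end{align}
The frequencies $\omega=s\Omega$ are the eigenvalues of these real symmetric matrices of size $n+1$. In the same variables $\mathcal E\propto\sum_lu_l^2$, and we normalize this sum to one.

For $n=1$ we obtain the dipole mode at $\omega_{\rm tr}$, and for $(n,M)=(2,0)$ the breathing mode at $2\omega_{\rm tr}$. For $(n,M)=(2,2)$ we have $J_0^2=2(1+F)$ and $J_1^2=2$, so that
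\begin{equation}
s^2=4+2F,\qquad (u_0,u_1,u_2)=\frac{(J_0,s,J_1)}{\sqrt2\,s}.
\label{quad}
\end{equation}
This is the known quadrupole frequency $\omega_Q^2=2(2-\xi)\omega_{\rm tr}^2$~\cite{ghosh,choudhury}, with the self-consistent mean-field parameter $\xi=F/(1+F)$. Further modes are listed in Table~\ref{tab:modes}.

\subsection{Damping rate calculation}
\label{sec:damp}

In a degenerate gas the energy transfer is of order $T$, while the momentum transfer is of order $k_F$ and at most $2k_F$. In this range the 2D response function takes its static value $\chi=m/2\pi$, independent of $q$~\cite{stern}. Hence
\begin{equation}
A=\frac{g}{1+F}
\end{equation}
for every scattering angle and at every point in the bulk of the cloud.

Appendix~\ref{app:low} evaluates Eq.~\eqref{Q} with this amplitude. At order $T^2$, a deformation $e^{il\theta}$ relaxes at the local rate
\begin{equation}
\gamma_l(\rho)=\frac{\gamma_0h_l}{\rho},\qquad
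\gamma_0=\frac{8\pi}{3}\,\frac{(N-1)\lambda^2}{(1+F)^2}\,\frac{T^2}{\epsilon_0},
\label{gamma}
\end{equation}
where $h_l=0$ for $l=0$ and for odd $l$, and otherwise
\begin{equation}
h_l=1+\frac13+\dots+\frac1{|l|-1}.
\end{equation}

Different $l$ do not mix in $\mathcal Q$, so the trap average requires only the mean of $1/\rho$ in the state $Y_l$. Appendix~\ref{app:modes} shows that this mean is $(n+1)/|l|$. Equation~\eqref{ratio} then gives our general result,
\begin{equation}
\Gamma=(n+1)\,\gamma_0\sum_{l\ne0}\frac{h_l}{|l|}\,u_l^2 .
\label{general}
\end{equation}
Each contributing term has an integrand that vanishes at least as fast as $\rho$ at the edge. The nondegenerate layer $\rho\lesssim T/\epsilon_0$ therefore does not affect the leading order.

Equation~\eqref{general} applies to any mode for which $s$ is not an integer of the parity of $M$, and is not accidentally equal to another eigenvalue with the same $M$. Appendix~\ref{app:modes} shows that such eigenvalues are isolated, and that the quadrupole mode meets both conditions for all $0<F<6$.

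Landau damping does not compete with Eq.~\eqref{general} as $T/T_F\to0$. Orbits with energy near or below $\mu$ have frequencies close to multiples of $\Omega$. A resonance with an isolated mode requires an energy that exceeds $\mu$ by a finite fraction of $\epsilon_0$, and such orbits have exponentially small occupation.

The dipole and breathing modes contain only $|l|\le1$, and are undamped as their symmetries require. For the quadrupole mode $u_2^2=1/(4+2F)$, so
\begin{equation}
\Gamma_Q=\frac{3\gamma_0}{4(2+F)}=\frac{2\pi\lambda\,F}{(1+F)^{3/2}(2+F)}\,\frac{T^2}{E_F},
\label{GQ}
\end{equation}
which is Eq.~\eqref{main}. Screening supplies a factor $(1+F)^{-2}$, the lower central density a factor $(1+F)^{1/2}$, and the shear content of the mode a factor $(2+F)^{-1}$.

\begin{table}
\caption{Frequencies and damping rates of the lowest density modes, from Eqs.~\eqref{jacobi} and \eqref{general}. Here $\Delta_3^2=64+24F+9F^2$ and $\Delta_1^2=64+104F+49F^2$.}
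\label{tab:modes}
\begin{ruledtabular}
\begin{tabular}{ccc}
$(n,M)$ & $\omega^2/\Omega^2$ & $\Gamma/\gamma_0$\\ \hline
$(1,1)$ & $1+F$ & $0$\\
$(2,0)$ & $4(1+F)$ & $0$\\
$(2,2)$ & $4+2F$ & $3/(8+4F)$\\
$(3,3)$ & $(10+3F\pm\Delta_3)/2$ & $[1\pm(4-3F)/\Delta_3]/2$\\
$(3,1)$ & $(10+7F\pm\Delta_1)/2$ & $[1\mp(4+7F)/\Delta_1]/2$\\
$(4,0)$ & $16+12F$ & $5/(16+12F)$
\end{tabular}
\end{ruledtabular}
\end{table}

Two consequences follow. First, vary $N$ at fixed $\lambda$, $T$, and $E_F$. The derivative of Eq.~\eqref{GQ} with respect to $F$ has the sign of $4-2F-3F^2$, so the damping is largest at
\begin{equation}
F_*=\frac{\sqrt{13}-1}{3}\approx0.87 .
\end{equation}
Beyond this point, adding spin components makes the mode live longer. When $\lambda$ is small, the maximum lies at large $N$, where the expansion is controlled.

Second, the damping of every mode is bounded. Equation~\eqref{jacobi} connects only even to odd $l$, so an eigenvector with $s\ne0$ has half its weight on even $l$. Since $h_l\le|l|/2$,
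\begin{equation}
\Gamma\le\frac{(n+1)\gamma_0}{4}<\frac{2\pi}{3}\,\frac{n+1}{N-1}\,\frac{T^2}{\epsilon_0},
\end{equation}
however large $F$ is. Without screening, this bound would be multiplied by $(1+F)^2$.

It is useful to compare with Ref.~\cite{choudhury}, whose relaxation rate is $1/\tau=\mathcal Q/\mathcal E$ for $\Phi=p_x^2-p_y^2$. This function is a combination of the $n=2$, $l=\pm2$ harmonics, so
\begin{equation}
\frac1\tau=\frac32\gamma_0=\frac{4\pi\lambda F}{(1+F)^{3/2}}\,\frac{T^2}{E_F}.
\label{taulow}
\end{equation}
Their collisionless damping rate, $(1-\xi)/[2\tau(2-\xi)]$, equals Eq.~\eqref{GQ} when Eq.~\eqref{taulow} and $\xi=F/(1+F)$ are used. Their scaling ansatz is thus exact for this mode in our limit. What has to be replaced is the relaxation time.

\subsection{High-temperature results}
\label{sec:hot}

Screening is not confined to the degenerate regime. Appendix~\ref{app:high} reduces $1/\tau$ at any temperature to an integral over $q$, $\nu$, and position. For $T\gg T_F$ it gives
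\begin{equation}
\frac1\tau=\frac1{\tau_b}\Big[1-4\xi+O\big(T_F^4/T^4\big)\Big],\qquad \xi=\frac{FT_F^2}{8T^2}.
\label{highT}
\end{equation}
Here $1/\tau_b$ is the rate computed with $A=g$ and the ideal-gas profile, including Pauli blocking. Its classical limit, $\pi\lambda FE_F^2/8T$, is the weak-coupling form of the rate in Ref.~\cite{choudhury}, and $\xi$ is the same parameter that sets their frequency shift.

Two thirds of the correction comes from screening, and one third from the swelling of the cloud. The quadrupole frequency is shifted by the fraction $\xi/4$, so the relative change in $1/\tau$ is sixteen times larger. Equation~\eqref{highT} concerns the relaxation rate only. At these temperatures the mode can also be Landau damped.

\subsection{Experimental implications}
\label{sec:exp}

He \textit{et al.} varied $N$ at fixed atom number per spin state, with $\ln(k_Fa_{\rm 2D})=-4.3$~\cite{he}. This corresponds to $\lambda=0.23$, and to $F=1.16$ for $N=6$. The screening factor $(1+F)^2$ is then $4.7$.

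Table~\ref{tab:N} evaluates Eq.~\eqref{GQ} at this coupling. The rate is nearly flat from $N=3$ to $N=6$, with a maximum near $N=5$. Keeping the mean field but omitting screening gives almost the linear growth of Ref.~\cite{choudhury}.

\begin{table}
\caption{Quadrupole damping rate relative to its value at $N=2$, for $\lambda=1/4.3$ at fixed $T$ and $E_F$.}
\label{tab:N}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$N$ & 3 & 4 & 5 & 6 & 10\\ \hline
Proportional to $N-1$~\cite{choudhury} & 2 & 3 & 4 & 5 & 9\\
Mean field, $A=g$ & 2.0 & 2.9 & 3.8 & 4.7 & 7.8\\
Eq.~\eqref{GQ} & 1.4 & 1.5 & 1.6 & 1.5 & 1.2
\end{tabular}
\end{ruledtabular}
\end{table}

Reference~\cite{choudhury} reports that its rate exceeds the measured one by $30$--$50\%$ at $N=2$, and by a factor of about four at $N=6$. From these statements we infer a measured ratio of $1.6$--$1.9$ between $N=6$ and $N=2$. Equation~\eqref{GQ} gives $1.5$.

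This comparison is only indicative. The experiment has $T/T_F\approx0.42$, where the $T^2$ law does not give the absolute rate, screening is weaker, and Landau damping may contribute. Corrections in $1/N$ are also not small at $N=2$. However, the high-temperature side leads to the same qualitative conclusion. With $\xi\approx0.093(N-1)$~\cite{choudhury}, the correction $4\xi$ in Eq.~\eqref{highT} exceeds one at $N=6$. The omitted effect therefore has the sign and the order of magnitude of the discrepancy.

A colder gas would allow two sharper tests. One is the maximum in $N$, for which $^{87}$Sr offers the range $N\le10$. The other is the set of damping ratios in Table~\ref{tab:modes}. These depend only on $F$, which can be read off from $\omega_Q$.

\section{Conclusions}
\label{sec:concl}

We have obtained the leading damping of the density modes of a degenerate, trapped 2D SU($N$) Fermi gas near the collisionless limit, at any mean-field strength. A consistent expansion in $1/N$ requires screened collisions. As a result, the quadrupole damping passes through a maximum as $N$ increases, instead of growing as $N-1$.

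We have not solved the crossover to hydrodynamics. Inserting Eq.~\eqref{taulow} in the crossover formula of Ref.~\cite{choudhury} makes it exact at the collisionless end, but it remains an interpolation elsewhere. Nor have we calculated the damping at the temperature of the existing experiment. That requires a numerical solution of Eq.~\eqref{kinetic}, and would decide whether screening explains the whole discrepancy.

The method suggests two extensions. Replacing $F$ by $-\lambda$ in Eq.~\eqref{jacobi}, with $\Omega$ unchanged, gives the mean-field frequencies of the spin modes. In an anisotropic trap the streaming is still a rotation of the three-sphere, so the collisionless problem again splits into finite blocks. In both cases the damping needs a separate treatment of nearly degenerate modes.

\appendix

\section{Calculation of the collision rates}

\subsection{Low temperature limit}
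\label{app:low}

We evaluate Eq.~\eqref{Q} for $\Phi=e^{il\theta}$ at a point with local Fermi momentum $k_F$ and velocity $v_F$. Let $q=2k_F\sin(\vartheta/2)$ with $0<\vartheta<\pi$, and let $\mathbf e$ be a unit vector normal to $\mathbf q$. For $\nu=O(T)$, the delta functions fix
\begin{equation}
\mathbf p_1=-\frac{\mathbf q}2\pm k_F\cos\frac\vartheta2\,\mathbf e,\qquad
\mathbf p_2=\frac{\mathbf q}2\pm k_F\cos\frac\vartheta2\,\mathbf e ,
\end{equation}
with independent signs. Each root for $\mathbf p_1$ carries the weight $B\nu/(1-e^{-\nu/T})$, and each root for $\mathbf p_2$ the weight $B\nu/(e^{\nu/T}-1)$, where
\begin{equation}
B=\frac{m}{4\pi^2v_Fq\cos(\vartheta/2)} .
\end{equation}

For equal signs the atoms exchange momenta, and $\Delta\Phi=0$. For the two choices of opposite signs the collision is head-on, with $\mathbf p_2=-\mathbf p_1$ and $\mathbf p_4=-\mathbf p_3$. Then $|\Delta\Phi|^2=16\sin^2(l\vartheta/2)$ for even $l$, and $\Delta\Phi=0$ for odd $l$. We use
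\begin{equation}
\int_{-\infty}^\infty\frac{\nu^2\,d\nu}{4\sinh^2(\nu/2T)}=\frac{2\pi^2T^3}{3}
\end{equation}
and $dq/[q\cos^2(\vartheta/2)]=d\vartheta/\sin\vartheta$. For even $l$ this gives
\begin{equation}
\mathcal Q_r=\frac{(N-1)m^2|A|^2T^2}{3\pi^2v_F^2}\int_0^\pi\frac{\sin^2(l\vartheta/2)}{\sin\vartheta}\,d\vartheta .
\end{equation}
The integrand equals $\sum_{j=1}^{|l|/2}\sin[(2j-1)\vartheta]$, so the integral is $2h_l$. Dividing by $\int_{\mathbf p}(-\partial_\varepsilon f^0)=m/2\pi$, and using $m|A|=2\pi\lambda/(1+F)$ and $v_F^2=2\rho\epsilon_0/m$, yields Eq.~\eqref{gamma}. For a constant amplitude, this agrees with the uniform-gas matrix element that follows from Eqs.~(22), (43), and (44c) of Ref.~\cite{boeve}.

The static value of $\chi$ fails only for $q\lesssim T/v_F$, and within $O(T/v_F)$ of $2k_F$. In these regions $|\Delta\Phi|^2=O(T/\epsilon_F)$ or smaller, so they do not contribute at order $T^2$. The zero-sound pole of $A$ cannot compensate for this. The two momentum integrals in Eq.~\eqref{Q} supply a factor $(\operatorname{Im}\chi)^2$, and Eq.~\eqref{amp} implies $|A\operatorname{Im}\chi|\le1/(N-1)$.

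\subsection{High temperature limit}
\label{app:high}

Take $\Phi=p_x^2-p_y^2$. The delta functions give $\mathbf p_1+\mathbf q/2$ and $\mathbf p_2-\mathbf q/2$ the same component $u=m\nu/q$ along $\mathbf q$. If $\theta_q$ is the direction of $\mathbf q$, then $|\Delta\Phi|^2=4q^2\sin^2(2\theta_q)(p_{1\perp}-p_{2\perp})^2$. Averaging over $\theta_q$ and using the symmetry $\nu\to-\nu$, we find at any temperature
\begin{equation}
\mathcal Q_r=\frac{2\pi(N-1)}{T}\int_{\mathbf q}\int d\nu\,q^2|A|^2S_2(q,\nu)S_0(q,-\nu),
\label{modecoupling}
\end{equation}
where
\begin{equation}
S_k(q,\nu)=\int_{\mathbf p}p_\perp^k\,f^0_{\mathbf p}\bar f^0_{\mathbf p+\mathbf q}\,
\delta(\epsilon_{\mathbf p+\mathbf q}-\epsilon_{\mathbf p}-\nu).
\end{equation}
This product of longitudinal and transverse spectra has the form known from the electron gas~\cite{nifosi}.

For a Maxwell distribution,
\begin{align}
S_0&=\frac{S_2}{mT}=\frac{n_0m}{q}\,\frac{e^{-(u-q/2)^2/2mT}}{\sqrt{2\pi mT}},\\
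\chi&=\frac{2n_0m}{q}\int_0^\infty dy\,\sin\frac{qy}2\;e^{iuy-mTy^2/2}.
\end{align}
With $A=g$, Eq.~\eqref{modecoupling} gives $\mathcal Q_r=(N-1)g^2m^3Tn_0^2$, while $\mathcal E=4m^2T\int d^2r\,n_0$. A Gaussian profile then gives $1/\tau_b=\pi\lambda FE_F^2/8T$.

Since $|\chi|\le n_0/T$, the expansion
\begin{equation}
|A|^2=g^2\big[1-2(N-1)g\operatorname{Re}\chi+O(U^2/T^2)\big]
\end{equation}
is uniform in $q$ and $\nu$. The weight in Eq.~\eqref{modecoupling} is proportional to $q^2e^{-q^2/4mT-u^2/mT}\,dq\,du$. With this weight, $\cos uy$ averages to $e^{-mTy^2/4}$, and $q^{-1}\sin(qy/2)$ averages to $(y/2)e^{-mTy^2/4}$. Hence
\begin{equation}
\langle\operatorname{Re}\chi\rangle=n_0m\int_0^\infty dy\,y\,e^{-mTy^2}=\frac{n_0}{2T},
\end{equation}
and screening multiplies $\mathcal Q_r$ by $1-U(r)/T$.

Let $\bar U$ be the mean of $U$ over the atoms. By the definition in Ref.~\cite{choudhury}, $\xi=\bar U/\langle m\omega_{\rm tr}^2r^2\rangle$, which to leading order is $\bar U/2T=FT_F^2/8T^2$. For a Gaussian profile, the mean of $U$ with weight $n_0^2$ is $4\bar U/3$. Screening therefore changes $\mathcal Q$ by the fraction $-8\xi/3$.

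At fixed atom number, the mean field multiplies the density by $1-(U-\bar U)/T$. This changes $\int d^2r\,n_0^2$ by the fraction $-2(4/3-1)\bar U/T=-4\xi/3$. Corrections from Fermi statistics are independent of $F$ at this order and are contained in $\tau_b$. The two fractions add to $-4\xi$, which is Eq.~\eqref{highT}.

\section{Properties of the modes}
\label{app:modes}

\subsection{Trap average}

Write $Y_l=R(\rho)e^{il\theta+ij\varphi}$, with $j=M-l$. As a spherical harmonic of degree $n$, it satisfies
\begin{equation}
\Big[-4\partial_\rho\,\rho(1-\rho)\,\partial_\rho+\frac{l^2}{\rho}+\frac{j^2}{1-\rho}\Big]R=n(n+2)R .
\end{equation}
The regular solutions are $\rho^{|l|/2}(1-\rho)^{|j|/2}P_{n_r}^{(|j|,|l|)}(2\rho-1)$, where $P_{n_r}$ is a Jacobi polynomial and $n=2n_r+|l|+|j|$. This holds for any real $|l|>0$. Differentiating the eigenvalue with respect to $|l|$ at fixed $n_r$ and $j$, the Hellmann-Feynman theorem gives $2|l|\langle1/\rho\rangle=2(n+1)$, as used in Eq.~\eqref{general}.

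\subsection{Isolation of the frequencies}

At $F=0$, the matrix in Eq.~\eqref{jacobi} is twice a spin component, with eigenvalues $k=-n,-n+2,\dots,n$. Call these the free frequencies; they have the parity of $M$. A deformation that depends on $(\varepsilon-\mu)/T$ and has zero thermal average produces no mean field, so it also oscillates at free frequencies.

Let $W_k=W_{-k}$ be the weight of $l=0$ in the free eigenvector $k$. In terms of Wigner's rotation matrix, $W_k=[d^{\,n/2}_{k/2,-M/2}(\pi/2)]^2$. The interaction has rank one in each multiplet, so the eigenvalues that are not free frequencies are the zeros of
\begin{equation}
D_n(s)=1+F\sum_k\frac{kW_k}{k-s}=1+F+Fs\sum_k\frac{W_k}{k-s}.
\end{equation}
At fixed $k$ and $M$, the asymptotics of Jacobi polynomials~\cite{szego} give $W_k=O(1/n)$. Since $\sum_kW_k=1$, the last sum tends to zero as $n\to\infty$, uniformly on compact sets that avoid the free frequencies. Thus $D_n\to1+F$, and at fixed $M$ the eigenvalues can accumulate only at free frequencies.

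For $M=2$, the free matrix is symmetric under $l\to2-l$ and has simple eigenvalues. Each eigenvector therefore has equal weight on $l=0$ and $l=2$. For $k\ne0$ the total weight on even $l$ is $1/2$, so $W_k\le1/4$. For $0<F<6$, the quadrupole eigenvalue $s=\sqrt{4+2F}$ lies strictly between $2$ and $4$. At this value, for every even $n\ge4$,
\begin{equation}
D_n=1-4W_2+2F\sum_{k\ge4}\frac{k^2W_k}{k^2-s^2}>0 ,
\end{equation}
because $W_n>0$. No other multiplet shares the quadrupole frequency.

The $(4,2)$ multiplet has a mode at $s^2=10+5F-\sqrt{36+36F+25F^2}$. For small $F$ it lies only $F^2\Omega/3$ below the quadrupole mode. The collision rates must be small compared with this splitting for the decay to be a single exponential with the rate in Eq.~\eqref{GQ}.

\end{document}
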